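\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{rmrk}[dfn]{Remark}
\newenvironment{pf}{\noindent{\it Proof:}\\}{\hfill$\Box$\medskip}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\tg}{\widetilde{\mathcal{G}}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{center}
{\large\bf A Short Existence Proof for the Quantum Group of\\
Orientation-preserving Riemannian Isometries}
\end{center}
\begin{center}
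Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Bhowmick and Goswami that an
$R$-twisted spectral triple of compact type has a universal quantum family of
volume and orientation preserving isometries, and that this family is a
compact quantum group with a faithful representation. By passing to the
commutant of the algebra, we write every condition on a family as an equation
in its matrix entries, so that the universal object is given by generators and
relations. No separation or approximation argument for states is needed, and
no theorem about compact quantum groups is used.
\end{abstract}

{\bf 2020 Mathematics Subject Classification}: Primary 58B32, Secondary 46L67,
46L87.

{\bf Key words and phrases}: Quantum isometry group, spectral triple,
commutant, universal $C^*$-algebra.

\section{Introduction}

Following Wang's work on the quantum symmetries of finite spaces
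(\cite{wang}), Goswami (\cite{goswami}) attached a quantum isometry group to
spectral triples having a suitable Laplacian. Bhowmick and Goswami (\cite{bg})
then found a definition which does without the Laplacian. Their main result,
Theorem 2.13 in the arXiv text of \cite{bg}, says that the quantum group so
defined exists as soon as a volume form has been chosen. The purpose of this
note is to give an elementary proof of that theorem in its full generality.

For a spectral triple $(\cla^\infty,\clh,D)$, the symmetries in question are
unitaries on $\clh$, with coefficients in a $C^*$-algebra, which commute with
$D$, conjugate $\cla^\infty$ into its bicommutant, and preserve a functional
${\rm Tr}(R\,\cdot)$. The first and third requirements are polynomial
relations on the finite dimensional eigenspaces of $D$. The difficulty lies in
the second, which mixes the eigenspaces and involves a weak closure. The proof
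in \cite{bg} starts from a free product of universal unitary quantum groups
(\cite{vdw}, \cite{free}) and intersects all the ideals modulo which this
requirement holds. It then shows, by Hahn--Banach separation and a limit in
the strong operator topology, that the requirement still holds modulo the
intersection.

We observe instead that lying in the bicommutant means commuting with the
commutant, and that this is an equation. The required ideal can therefore be
written down: it is generated by the matrix entries of some commutators. The
same commutators show that two families can be composed, which gives the
coproduct, and a computation with a weighted trace gives the invertibility
needed for a quantum group.

Some of the ideas are borrowed. The coproduct is obtained from the composition
of quantum families as in So{\l}tan (\cite{soltan}) and in \cite{goswami},
\cite{bg}. The density conditions are checked by the standard argument which
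goes back to Woronowicz (\cite{woro}). The earlier work closest in method is
the construction of Wang's quantum automorphism groups of finite dimensional
$C^*$-algebras by Skalski and So{\l}tan (\cite{ss}, Section 3).

The plan is as follows. Subsection 2.1 explains the idea for ordinary
unitaries, subsection 2.2 contains the definitions, and subsection 2.3 contains
the proof. In section 3 we compare it with the earlier arguments.

We end with a word on conventions. Tensor products of $C^*$-algebras are
minimal, and $\cla'$, $\cla''$ denote the commutant and bicommutant of
$\cla^\infty$ in $\clb(\clh)$. We do not distinguish between the map
$U:\clh\to\clh\ot\cls$ of \cite{bg} and the unitary $\widetilde U$ which it
determines.

\section{Definition and existence of the universal quantum family}

\subsection{The case of ordinary unitaries}

For a unitary $u$ on $\clh$, the three conditions
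\[
u\cla^\infty u^*\subseteq\cla'',\qquad
[uau^*,b]=0\quad(a\in\cla^\infty,\ b\in\cla'),\qquad
u^*\cla'u\subseteq\cla'
\]
are equivalent. If $u$ and $v$ both satisfy them, then so does $uv$, because
\[
[uvav^*u^*,b]=u\,[vav^*,u^*bu]\,u^*=0 .
\]
We shall repeat these two observations with coefficients in a $C^*$-algebra.

\subsection{Quantum families of isometries of an $R$-twisted spectral triple}

A compact quantum group (CQG) is a separable unital $C^*$-algebra $\cls$ with a
coassociative unital $*$-homomorphism $\Delta:\cls\to\cls\ot\cls$ such that
each of $\Delta(\cls)(1\ot\cls)$ and $\Delta(\cls)(\cls\ot1)$ spans a dense
subspace of $\cls\ot\cls$. A unitary representation of it on $\clh$ is a
unitary $U\in\clm(\clk(\clh)\ot\cls)$ with $(\id\ot\Delta)(U)=U_{(12)}U_{(13)}$,
in the leg notation.

Fix an $R$-twisted spectral triple $(\cla^\infty,\clh,D,R)$ of compact type.
We shall use only the following properties: $\cla^\infty$ is a $*$-subalgebra
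of $\clb(\clh)$; $D$ is self-adjoint with compact resolvent; and $R$ is a
positive invertible, possibly unbounded, operator commuting with $D$, so that
it restricts to a positive invertible operator on each eigenspace of $D$. Thus
$\clh$ has a countable orthonormal basis $(e_i)$ with
\[
De_i=\lambda_ie_i,\qquad Re_i=r_ie_i,\qquad r_i>0 .
\]
A matrix $(x_{ij})$ is called \emph{block diagonal} if $x_{ij}=0$ whenever
$\lambda_i\neq\lambda_j$. Its \emph{blocks} are the finite square matrices
$(x_{ij})_{\lambda_i=\lambda_j=\lambda}$. Let $\cle_D$ be the linear span of
the matrix units $E_{ij}=|e_i\rangle\langle e_j|$, and let
$\tau_R(x)={\rm Tr}(Rx)$ on $\cle_D$, that is,
$\tau_R(E_{ij})=r_i\delta_{ij}$.

For a unital $C^*$-algebra $\cls$, we view $\clm(\clk(\clh)\ot\cls)$ as the
algebra of adjointable operators on the Hilbert module $\clh\ot\cls$ (see
\cite{lance}). Such an operator $X$ is determined by its entries
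$X_{ij}=\langle e_i\ot1,X(e_j\ot1)\rangle\in\cls$, and
$(XY)_{ij}=\sum_kX_{ik}Y_{kj}$, with convergence in norm. The block diagonal
unitaries are precisely the direct sums of unitary blocks. A unital
$*$-homomorphism $\pi:\cls\to\clt$, applied entrywise, gives the unital
$*$-homomorphism $\id\ot\pi$. A state $\phi$ on $\cls$, applied entrywise,
gives the \emph{slice} $X_\phi=(\id\ot\phi)(X)\in\clb(\clh)$.

If $X\in\clm(\clk(\clh)\ot\cls)$ and $Y\in\clm(\clk(\clh)\ot\clt)$, the product
formula shows that the slice of $[X_{(12)},Y_{(13)}]$ by $\phi\ot\psi$ is
$[X_\phi,Y_\psi]$. Product states separate the points of the minimal tensor
product, so
\begin{equation}\label{slice}
[X_{(12)},Y_{(13)}]=0\iff [X_\phi,Y_\psi]=0\ \text{ for all states }\phi,\psi .
\end{equation}
In particular, taking $\clt=\IC$, we see that $X$ commutes with $b\ot1$, where
$b\in\clb(\clh)$, if and only if all its slices commute with $b$.

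\begin{dfn}[\cite{bg}]\label{family}
A quantum family of volume and orientation preserving isometries is a pair
$(\cls,U)$, consisting of a separable unital $C^*$-algebra $\cls$ and a unitary
$U\in\clm(\clk(\clh)\ot\cls)$, such that, with $\alpha_U(x)=U(x\ot1)U^*$:
\begin{itemize}
\item[(i)] every slice of $U$ commutes with $D$, i.e.\
$U_\phi D\subseteq DU_\phi$;
\item[(ii)] every slice of $\alpha_U(a)$ lies in $\cla''$, for
$a\in\cla^\infty$;
\item[(iii)] $(\tau_R\ot\id)(\alpha_U(x))=\tau_R(x)1$ for $x\in\cle_D$.
\end{itemize}
These pairs form a category ${\bf Q}_R$, in which a morphism from $(\cls,U)$ to
$(\clt,V)$ is a unital $*$-homomorphism $\Phi:\cls\to\clt$ with
$(\id\ot\Phi)(U)=V$. In the category ${\bf Q}'_R$ one requires in addition that
$\cls$ be a CQG, that $U$ be a unitary representation of it, and that morphisms
intertwine the coproducts. Finally, $U$ is faithful if it does not belong to
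$\clm(\clk(\clh)\ot\cls_1)$ for any proper unital $C^*$-subalgebra $\cls_1$ of
$\cls$.
\end{dfn}

\subsection{Existence of the universal object}

For a unitary $U=(u_{ij})\in\clm(\clk(\clh)\ot\cls)$, we define operators
$C_U(a,b)$ and a matrix $U^c=(u^c_{ij})$ by
\[
C_U(a,b)=[\alpha_U(a),\,b\ot1]\quad(a\in\cla^\infty,\ b\in\cla'),
\qquad u^c_{ij}=(r_i/r_j)^{1/2}\,u_{ij}^* .
\]
We first turn Definition \ref{family} into equations.

\begin{lmma}\label{equations}
Let $U\in\clm(\clk(\clh)\ot\cls)$ be a unitary.
\begin{itemize}
\item[(a)] Condition (i) holds if and only if $U$ is block diagonal.
\item[(b)] Condition (ii) holds if and only if all the $C_U(a,b)$ vanish.
\item[(c)] Assume (i). Then (iii) holds if and only if $w^*w=1$ for every block
$w$ of $U^c$. In that case these blocks are unitary.
\end{itemize}
\end{lmma}
\begin{pf}
(a) Since the eigenvectors of $D$ span a core, a bounded operator commutes with
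$D$ exactly when it preserves each eigenspace. So (i) says that
$\phi(u_{ij})=0$ for every state $\phi$ whenever $\lambda_i\ne\lambda_j$.

(b) Condition (ii) says that the slices of $\alpha_U(a)$ commute with every
$b\in\cla'$. Apply (\ref{slice}) with $\clt=\IC$.

(c) We have $\alpha_U(E_{ij})=\sum_{k,l}E_{kl}\ot u_{ki}u_{lj}^*$, a finite sum
by (a). Hence (iii) reads
\begin{equation}\label{volume}
\sum_k r_k\,u_{ki}u_{kj}^*=r_i\delta_{ij}1\qquad\text{for all }i,j .
\end{equation}
Both sides vanish if $\lambda_i\neq\lambda_j$. If $\lambda_i=\lambda_j$,
division by $(r_ir_j)^{1/2}$ turns (\ref{volume}) into
$(w^*w)_{ij}=\delta_{ij}1$, where $w$ is the corresponding block of $U^c$. This
proves the equivalence.

If $w^*w=1$, then $p=1-ww^*$ is a projection. Summing over the indices of this
block, and using $\sum_iu_{ij}^*u_{ij}=1$, we get
\[
\sum_{i,k}r_i^{-1}p_{ki}^*p_{ki}=\sum_ir_i^{-1}p_{ii}
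=\sum_ir_i^{-1}1-\sum_jr_j^{-1}\sum_iu_{ij}^*u_{ij}=0 .
\]
Each term on the left is positive, so $p=0$ and $w$ is unitary.
\end{pf}

\begin{lmma}\label{compose}
If $(\cls,U)$ and $(\clt,V)$ are objects of ${\bf Q}_R$, then so is
$(\cls\ot\clt,W)$, where $W=U_{(12)}V_{(13)}$.
\end{lmma}
\begin{pf}
We use Lemma \ref{equations}. The unitary $W$ has entries
$\sum_ku_{ik}\ot v_{kj}$, so it is block diagonal. The matrix $W^c$ has entries
$\sum_ku^c_{ik}\ot v^c_{kj}$, so each of its blocks is a product of two
isometries. This gives (i) and (iii).

For (ii), fix $a\in\cla^\infty$ and $b\in\cla'$, and put $X=U^*(b\ot1)U$ and
$Y=\alpha_V(a)$. The slices of $Y$ lie in $\cla''$. Since $b\ot1$ commutes with
$\alpha_U(\cla^\infty)$, the operator $X$ commutes with $\cla^\infty\ot1$, so
its slices lie in $\cla'$. By (\ref{slice}), we conclude that
$C_W(a,b)=U_{(12)}\,[Y_{(13)},X_{(12)}]\,U_{(12)}^*=0$.
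\end{pf}

We can now prove the theorem of Bhowmick and Goswami.

\begin{thm}\label{main}
Let $(\cla^\infty,\clh,D,R)$ be an $R$-twisted spectral triple of compact type.
Then ${\bf Q}_R$ has a universal (initial) object $(\tg,U_0)$, and $U_0$ is
faithful. There is a coproduct $\Delta_0$ which makes $\tg$ a CQG and
$(\tg,\Delta_0,U_0)$ a universal object of ${\bf Q}'_R$.
\end{thm}
\begin{pf}
\emph{The universal family.} Let $\clu$ be the universal unital $C^*$-algebra
generated by the entries of a block diagonal matrix $Z=(z_{ij})$, subject to
the relations that the blocks of $Z$ be unitaries and those of $Z^c$ be
isometries. It exists because these are $*$-polynomial relations which force
$\|z_{ij}\|\le1$, and it is separable because there are countably many
generators. The matrix $Z$ is a unitary in $\clm(\clk(\clh)\ot\clu)$. Let
$\cli$ be the closed two-sided ideal of $\clu$ generated by the entries of all
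the $C_Z(a,b)$. Put $\tg=\clu/\cli$, and let $U_0=(g_{ij})$ be the image of $Z$.

By Lemma \ref{equations}(a) and (c), the formula $U=(\id\ot\pi)(Z)$ gives a
bijection between the unital $*$-homomorphisms $\pi:\clu\to\cls$ and the
unitaries $U\in\clm(\clk(\clh)\ot\cls)$ satisfying (i) and (iii). Moreover,
\[
C_U(a,b)=(\id\ot\pi)(C_Z(a,b)),
\]
so by Lemma \ref{equations}(b), $U$ satisfies (ii) if and only if
$\pi(\cli)=0$. Thus $(\tg,U_0)$ is an object of ${\bf Q}_R$, and it has exactly
one morphism to each object. The algebra $\tg$ is nonzero since $(\IC,1)$ is an
object, and $U_0$ is faithful since its entries generate $\tg$.

\medskip\noindent
\emph{The coproduct.} Lemma \ref{compose} and universality give a unital
$*$-homomorphism $\Delta_0:\tg\to\tg\ot\tg$ with
$(\id\ot\Delta_0)(U_0)=(U_0)_{(12)}(U_0)_{(13)}$, that is,
$\Delta_0(g_{ij})=\sum_kg_{ik}\ot g_{kj}$. It is coassociative on the
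generators, hence everywhere.

Let $v$ be a block of $U_0$ or of $U_0^c$. In both cases
$\Delta_0(v_{ij})=\sum_kv_{ik}\ot v_{kj}$, and $v$ is unitary, in the second
case by Lemma \ref{equations}(c). Therefore
\begin{equation}\label{cancel}
v_{ij}\ot1=\sum_k\Delta_0(v_{ik})(1\ot v_{jk}^*),\qquad
1\ot v_{ij}^*=\sum_k\Delta_0(v_{kj}^*)(v_{ki}\ot1).
\end{equation}
Let $L$ be the linear span of $\Delta_0(\tg)(1\ot\tg)$, and let
$B=\{x\in\tg: x\ot1\in L\}$. If $x,y\in B$ and
$x\ot1=\sum_m\Delta_0(s_m)(1\ot t_m)$, then
\[
xy\ot1=\sum_m\Delta_0(s_m)(y\ot1)(1\ot t_m)\in L .
\]
So $B$ is a unital subalgebra. By the first identity in (\ref{cancel}) it
contains all the $g_{ij}$ and $g_{ij}^*$, and is thus dense in $\tg$. Hence
$L\supseteq B\ot_{\rm alg}\tg$ is dense in $\tg\ot\tg$. Exchanging the roles of
the two legs and using the second identity, we see in the same way that
$\Delta_0(\tg)(\tg\ot1)$ spans a dense subspace. So $(\tg,\Delta_0)$ is a CQG,
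and $U_0$ is a unitary representation of it.

\medskip\noindent
\emph{Universality in ${\bf Q}'_R$.} Let $(\cls,\Delta,U)$ be an object of
${\bf Q}'_R$, and let $\Phi:\tg\to\cls$ be the unique morphism in ${\bf Q}_R$.
Both $\Delta\circ\Phi$ and $(\Phi\ot\Phi)\circ\Delta_0$ send $g_{ij}$ to
$\sum_ku_{ik}\ot u_{kj}$. They are therefore equal, and $\Phi$ is a morphism in
${\bf Q}'_R$.
\end{pf}

\begin{rmrk}\rm
For an even spectral triple with grading $\gamma$, the families are also
required to commute with $\gamma\ot1$. This property passes from $U$ and $V$ to
$U_{(12)}V_{(13)}$. So the proof above covers the even case, once the entries
of $[Z,\gamma\ot1]$ are included among the generators of $\cli$.
\end{rmrk}

\begin{rmrk}\rm
The proof gives a presentation of $\tg=\widetilde{QISO^+_R}(D)$. It is the
universal unital $C^*$-algebra generated by the entries of a block diagonal
unitary $(u_{ij})$ satisfying (\ref{volume}) and
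\[
\sum_m\sum_{k,l}a_{kl}\left(b_{mj}\,u_{ik}u_{ml}^*-b_{im}\,u_{mk}u_{jl}^*\right)=0
\]
for all $i,j$, $a\in\cla^\infty$ and $b\in\cla'$. Here the inner sum is finite
and the outer one converges in norm.
\end{rmrk}

\section{Comparison with the approach of \cite{bg} based on intersections of
ideals}

Accounts of the theory are also given in \cite{thesis} and \cite{book}, but we
know of no earlier proof of Theorem \ref{main} by a route other than that of
\cite{bg}. The present proof differs from it in three respects.

First, in \cite{bg} three auxiliary results are needed to show that (ii)
survives the intersection of ideals. They are a formula for the quotient norm
taken from \cite{goswami}, a Hahn--Banach argument approximating the states of
the quotient (Lemma 2.12 there), and the strong convergence of slices (Lemma
2.3 there). All three are replaced here by the identity
$C_U(a,b)=(\id\ot\pi)(C_Z(a,b))$. The reduction to faithful families and the
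separate proof of faithfulness also disappear.

Second, the quantum group structure in \cite{bg} is inherited. One uses that
the algebras $A_u(Q)$ of \cite{vdw} are CQGs, universal for certain actions on
matrix algebras, and that free products of CQGs and their quotients by
Woronowicz ideals are CQGs (\cite{free}). Here no coproduct is ever put on
$\clu$, and the axioms are checked once, on $\tg$, by (\ref{cancel}).

Third, the proof above includes two points which are not written out in
\cite{bg}. Lemma \ref{compose} is left to the reader there. The unitarity in
Lemma \ref{equations}(c) is drawn there from the universal property of
$A_u(Q)$, which is formulated for actions of quantum groups. A quantum family
has no coproduct, and an isometry in a matrix algebra over a $C^*$-algebra need
not be unitary, so an argument is required for families. The weighted trace
supplies it, in imitation of the usual proof that an isometry of $\IC^n$ is
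onto.

Related existence theorems have been proved for other categories. Banica and
Skalski (\cite{bs}) give an algebraic proof for actions preserving an
orthogonal filtration of a $C^*$-algebra, and remark that their method does not
seem suited to quantum families. Thibault de Chanvalon (\cite{chanvalon})
treats filtered Hilbert modules. Both constructions again intersect a family of
ideals, and both concern actions on a $C^*$-algebra, which condition (ii) does
not provide. Skalski and So{\l}tan (\cite{ss}) do work with generators,
relations and quantum families, but the algebra acted upon is finite
dimensional and the families are assumed to be invertible. Parts (b) and (c) of
Lemma \ref{equations}, with Lemma \ref{compose}, are what allow this direct
scheme to be carried out for every $R$-twisted spectral triple of compact type.

\end{document}
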